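\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\dC{\mathbb{C}}
\newcommand\dD{\mathbb{D}}
\newcommand\dE{\mathbb{E}}
\newcommand\dN{\mathbb{N}}
\newcommand\dP{\mathbb{P}}
\newcommand\dZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Typical entire functions: non-escaping sets of finite measure and polynomial-like dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
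\maketitle

\begin{abstract}
\noindent Let $f\not\equiv0$ be an arbitrary entire function of finite order, and let $n$ be large. We show that for almost all $(\kappa,\mu,\lambda)\in\dC^3$ the Fatou set and the non-escaping set of $e^{\kappa z}f(z)+\mu z^n+\lambda$ have finite Lebesgue measure, and that a single polynomial-like restriction absorbs all Fatou components and almost all non-escaping orbits. In particular, there are no wandering domains, no Baker domains, and only finitely many non-repelling cycles. We also show that, in the space of all entire functions, those whose non-escaping set has infinite measure form a Haar null set.
\end{abstract}

\section{Introduction and results}

We write $f^k$ for the $k$-th iterate of an entire function $f$. The \textit{Fatou set} $F(f)$ is the largest open set on which the iterates are normal, the \textit{Julia set} is $J(f):=\dC\setminus F(f)$, and the \textit{escaping set} $I(f)$ consists of the points whose orbits tend to infinity. A component of $F(f)$ is called a \textit{wandering domain} if it is not eventually periodic, and a \textit{Baker domain} if it is periodic and contained in $I(f)$. With $M(r,f):=\max_{|z|=r}|f(z)|$, the \textit{order} and the \textit{lower order} of $f$ are the upper and the lower limit of $\log\log M(r,f)/\log r$ as $r\to\infty$. For background we refer to the surveys \cite{bergweiler93,bergweiler-rempe}.

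The Lebesgue measure of these sets depends delicately on the function. McMullen \cite{mcmullen} proved that $I(f)\cap J(f)$ has positive measure for the maps of the sine family, and this has been extended to several other classes \cite{aspenberg-bergweiler,bergweiler18,bergweiler-chyzhykov,sixsmith}. On the other hand, $I(f)$ has measure zero for exponential maps \cite{eremenko-lyubich}, and Bergweiler and Cui \cite{bergweiler-cui} recently found functions of every positive order with this property.

Our starting point is a paper of Wolff \cite{wolff}. Extending a result of Hemke \cite{hemke}, she showed that even the complement of $I(f)\cap J(f)$ has finite measure if
$$f(z)=\sum_{j=1}^NQ_j(z)\exp(b_jz^m+P_j(z)),$$
where $m\ge3$, the $Q_j\not\equiv0$ and $P_j$ are polynomials with $\deg(P_j)<m$, and the $b_j\ne0$ are distinct and contain zero in the interior of their convex hull. She also showed that this fails for $\sin z$, $\sin(z^2)$ and $e^{iz}\sinh(z^3)$. It is natural to ask which of the two behaviours is the typical one, and what the non-escaping orbits do.

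For polynomials, much is known about the second question. There are only finitely many non-repelling cycles, and by Sullivan's theorem \cite{sullivan} there are no wandering domains. The same holds for entire functions with finitely many singular values \cite{eremenko-lyubich,goldberg-keen}. Wandering domains are also known to be absent for some further functions with a bounded set of singular values \cite{mihaljevic-rempe,ye}, and it was proved very recently that their orbits are never bounded \cite{drach,prochorov,ye}. But they do exist \cite{baker76}, even for functions of finite order with a bounded set of singular values \cite{marti-pete-shishikura}.

We show that both questions have a simple answer after a typical perturbation of an \textit{arbitrary} function of finite order. A \textit{polynomial-like restriction} of an entire function $g$ is a proper map $g:V\to D$ of degree at least two, where $D$ is a disk and $V$ is a simply connected domain with $\overline V\subset D$. Its \textit{filled Julia set} consists of the points whose orbits stay in $V$. By the straightening theorem of Douady and Hubbard \cite{douady-hubbard}, $g$ is quasiconformally conjugate near this set to a polynomial near its filled Julia set.

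\begin{thm}\label{thm_main}
Let $f\not\equiv0$ be an entire function of finite order $\rho$, and let $n\ge34(\rho+2)$ be an integer. Then, for Lebesgue almost all $(\kappa,\mu,\lambda)\in\dC^3$, the function
$$g(z):=e^{\kappa z}f(z)+\mu z^n+\lambda$$
has the following properties.
\begin{enumerate}[(a)]
\item The set $\dC\setminus(I(g)\cap J(g))$ has finite Lebesgue measure.
\item There is a polynomial-like restriction of $g$ whose filled Julia set $\cK$ contains all non-repelling periodic points of $g$, such that every component of $F(g)$ and almost every point of $\dC\setminus I(g)$ is mapped into $\cK$ by some iterate of $g$.
\end{enumerate}
In particular, $g$ has no wandering domains, no Baker domains, and only finitely many non-repelling cycles.
\end{thm}

Thus, up to the escaping set and a null set, the dynamics of $g$ is that of a polynomial. The finiteness of the number of attracting cycles may be compared with Palis' conjecture \cite{palis} that typical smooth systems on compact manifolds have finitely many attractors. Nothing is assumed about the singular values, the zeros or the regularity of growth of $f$. If $f$ is an exponential polynomial, then so is $g$, and no condition on the exponents is needed. We have not tried to optimize the bound for $n$.

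The factor $e^{\kappa z}$ cannot be omitted, as the following variant of Baker's example \cite{baker76} shows.

\begin{example}\label{ex}
Let
$$f(z):=z^2\prod_{k=1}^\infty\left(1+ze^{-k!}\right).$$
Then $f$ has order zero, and for every polynomial $p$ the function $f+p$ has a wandering domain and a Fatou set of infinite Lebesgue measure.
\end{example}

However, escaping wandering domains are the only obstruction which survives a polynomial perturbation. By \textit{linear measure} we mean one-dimensional Hausdorff measure.

\begin{thm}\label{thm_poly}
Let $f$ be a transcendental entire function of finite order $\rho$, and let $n\ge34(\rho+2)$ be an integer. For all $\mu\in\dC$ outside a set of linear measure zero, the functions $g_\lambda(z):=f(z)+\mu z^n+\lambda$ have the following properties.
\begin{enumerate}[(a)]
\item For every $\lambda\in\dC$, the set $\dC\setminus I(g_\lambda)$ can be covered by disks whose radii have a finite sum. In particular, it has finite Lebesgue measure.
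\item For all $\lambda\in\dC$ outside a set of linear measure zero, $g_\lambda$ has no Baker domains, and statement (b) of Theorem \ref{thm_main} holds for $g_\lambda$ if the Fatou components contained in $I(g_\lambda)$ are disregarded.
\end{enumerate}
\end{thm}

With infinitely many parameters, the statements about the measure hold without any restriction on the growth. The \textit{Gaussian entire function} is the random series $\sum_{j\ge0}\xi_jz^j/\sqrt{j!}$, where the $\xi_j$ are independent standard complex Gaussian variables.

\begin{thm}\label{thm_all}
Let $f$ be any entire function, let $\varepsilon>0$, and let $h_0,h_1$ be independent copies of the Gaussian entire function.
\begin{enumerate}[(a)]
\item For $g:=f+\varepsilon h_0$, the expected Lebesgue measure of $\dC\setminus I(g)$ is bounded by a constant depending only on $\varepsilon$.
\item For $g:=f+\varepsilon(h_0+h_1f)$, the same holds for $\dC\setminus(I(g)\cap J(g))$.
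\end{enumerate}
\end{thm}

By part (a), every translate of the set of entire functions whose non-escaping set has infinite measure is a null set for the distribution of $h_0$. So this set is Haar null \cite{christensen} in the space of all entire functions. In the terminology of \cite{hunt-sauer-yorke}, \textit{almost every entire function has a non-escaping set of finite measure}. Bergweiler and Rempe \cite[Section 9.2]{bergweiler-rempe} raised the question whether escaping sets of random entire functions have positive measure. The case $f=0$ concerns one such function, but the point of Theorem \ref{thm_all} is that $f$ is arbitrary. We do not know whether Theorem \ref{thm_main}(b) has an analogue in this generality.

In Section \ref{sec_g}, we show that adding a typical monomial forces a function and its derivative to be large outside tiny disks around their zeros. This is a form of the pits effect, which Littlewood and Offord \cite{littlewood-offord} discovered for random series. In Section \ref{sec_injectivity}, we estimate the sets of points and of parameters for which an orbit enters one of these disks. The use of two nested exceptional sets and of small disks of injectivity is modelled on \cite{wolff}, and the summation over preimages is related to the method of \cite{bergweiler18}. Theorems \ref{thm_poly}, \ref{thm_main} and \ref{thm_all} are proved in Sections \ref{sec_poly}, \ref{sec_main} and \ref{sec_all}, and Example \ref{ex} is treated in Section \ref{sec_example}.

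\section{The behaviour of the perturbed function}\label{sec_g}

We write $D(a,r)$ for the open disk with centre $a$ and radius $r$, put $\dD:=D(0,1)$, and denote planar Lebesgue measure by $\meas$. Throughout, $d\ge2$ is an integer. For $K>0$, we say that an entire function $g$ satisfies $(H_K)$ if
$$\frac{|g(z)|+|g'(z)|}{|z|^K}\to\infty\quad\text{and}\quad\frac{|g'(z)|+|g''(z)|}{|z|^K}\to\infty\qquad\text{as }z\to\infty.$$
This property is not affected by adding a constant to $g$. To see that it is typical, we use the following lemma. Its proof is the argument behind Smale's mean value inequality \cite{smale}; compare also \cite[Lemma 1]{eremenko-lyubich}.

\begin{lemma}\label{lemma_koebe}
Let $q$ be a polynomial of degree at most $N$, let $n\in\dN$, and suppose that $\Phi(z):=q(z)/z^n$ is not constant. Then there is a set $\Sigma\subset\dC$ of at most $N+2$ points such that
$$\dist(\Phi(z),\Sigma)\le4|z\Phi'(z)|\quad\text{for all }z\ne0.$$
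\end{lemma}

\begin{proof}
The critical points of $\Phi$ in $\dC\setminus\{0\}$ are zeros of $zq'(z)-nq(z)$, so there are at most $N$ of them. Let $\Sigma$ consist of the corresponding critical values and of those of the values $\Phi(0)$ and $\Phi(\infty)$ which are finite. If $D(\Phi(z),t)\cap\Sigma=\emptyset$, then this disk carries a univalent branch of $\Phi^{-1}$ which maps $\Phi(z)$ to $z$ and omits $0$ and $\infty$. Koebe's one quarter theorem gives $t/(4|\Phi'(z)|)\le|z|$.
\end{proof}

\begin{lemma}\label{lemma_H}
Let $f$ be a transcendental entire function of order less than $d$, and let $n>2d+3$. Then $f(z)+\mu z^n$ satisfies $(H_{n-2d-3})$ for all $\mu$ outside a set of linear measure zero.
\end{lemma}

\begin{proof}
Let $m\in\dN$ be large, let $r:=2^m$, and let $f_m$ be the Taylor polynomial of $f$ of order $r^d$. By Cauchy's estimates,
$$|f(z)-f_m(z)|\le M(8r,f)\,2^{-r^d}\le1\quad\text{for }|z|\le4r,$$
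and hence $|z(f'(z)-f_m'(z))|\le1$ for $|z|\le2r$. The function $\Phi_m(z):=f_m(z)/z^n$ is not constant. Let $\Sigma_m$ be the set given by Lemma \ref{lemma_koebe}. Since $\sum_m(2^{md}+2)2^{-2md}<\infty$, every $\mu$ outside a set of linear measure zero satisfies $\dist(-\mu,\Sigma_m)\ge2^{-2md}$ for all large $m$.

Fix such a $\mu$, and put $g(z):=f(z)+\mu z^n$ and $g_m(z):=f_m(z)+\mu z^n$. For $r\le|z|\le2r$ we get
$$|z|^{-2d}\le|\Phi_m(z)+\mu|+4|z\Phi_m'(z)|=\frac{|g_m(z)|+4|zg_m'(z)-ng_m(z)|}{|z|^n}.$$
Therefore
$$|g(z)|+|zg'(z)|\ge\frac{|z|^{n-2d}}{4n+1}-2$$
for all large $|z|$, so that $|g(z)|+|g'(z)|\ge c|z|^{n-2d-1}$ with some $c>0$. The same argument, applied to $f'(z)+n\mu z^{n-1}$, gives $|g'(z)|+|g''(z)|\ge c'|z|^{n-2d-2}$ for large $|z|$, after removing another set of linear measure zero.
\end{proof}

From here until the end of Section \ref{sec_injectivity}, let $g$ be a transcendental entire function of order less than $d$ which satisfies $(H_{30d})$. Let $Z$ be the set of zeros of $gg'$ of modulus at least one. Then
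\begin{equation}\label{eq_zeros}
\sum_{a\in Z}|a|^{-d}<\infty,
\end{equation}
even if multiplicities are counted. We put
$$\Delta_1(a):=D(a,|a|^{-3d}),\qquad\Delta_2(a):=D(a,|a|^{-2d}),\qquad E_l:=\bigcup_{a\in Z}\Delta_l(a)\quad(l=1,2).$$

\begin{lemma}\label{lemma_large}
For all $z\notin E_1$ of sufficiently large modulus,
$$|g(z)|\ge|z|^{27d}\quad\text{and}\quad|g'(z)|\ge|z|^{27d}.$$
\end{lemma}

\begin{proof}
Let $h\in\{g,g'\}$, let $r:=|z|$ be large, and suppose that $|h(z)|<r^{27d}$. By $(H_{30d})$, we have $|h'|\ge2r^{30d}$ at every point of $D(z,1)$ at which $|h|\le r^{27d}$. Continue the branch of $h^{-1}$ which maps $h(z)$ to $z$ along the segment from $h(z)$ to $0$. As long as this is possible, the resulting curve has length at most $r^{-3d}/2$. So it stays in a compact subset of $D(z,1)$ on which $h'\ne0$, and the continuation exists up to the endpoint. We obtain a zero $a$ of $h$ with $|z-a|\le r^{-3d}/2<|a|^{-3d}$. Hence $z\in E_1$.
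\end{proof}

\section{Injectivity and itineraries}\label{sec_injectivity}

Choose a countable set $Y\subset\{y:|y|\ge1\}$ such that the disks $S(y):=D(y,|y|^{-5d})$ cover $\{z:|z|\ge2\}$, and such that $Y$ has $O(r^{10d+2})$ points of modulus at most $r$. Then $\sum_{y\in Y}|y|^{-26d}<\infty$.

\begin{lemma}\label{lemma_injective}
If $y\in Y$ has sufficiently large modulus and $S(y)\not\subset E_1$, then
$$|g(\zeta)-g(\zeta')|\ge2|y|^{26d}|\zeta-\zeta'|\quad\text{for all }\zeta,\zeta'\in S(y).$$
\end{lemma}

\begin{proof}
Let $z\in S(y)\setminus E_1$ and $r:=|z|$. The distance from $S(y)$ to the zeros of $g'$ is at least $\frac12(2r)^{-3d}$. Hadamard's factorization theorem gives
$$\frac{g''(\zeta)}{g'(\zeta)}=\frac m\zeta+q(\zeta)+\sum_c\frac{(\zeta/c)^{d-1}}{\zeta-c},$$
where $m\ge0$, $q$ is a polynomial of degree less than $d$, and $c$ runs through the non-zero zeros of $g'$ with multiplicity. For $\zeta\in S(y)$, the terms with $|c|\le2r$ are $O(r^{4d}|c|^{-d})$ and the others are $O(r^{d-1}|c|^{-d})$. By \eqref{eq_zeros}, $g''/g'=O(r^{4d})$ on $S(y)$. Since $S(y)$ has radius $|y|^{-5d}$, it follows that $|g'(\zeta)-g'(z)|\le|g'(z)|/2$ for $\zeta\in S(y)$. Integrating along the segment from $\zeta'$ to $\zeta$, we find that $|g(\zeta)-g(\zeta')|\ge\frac12|g'(z)||\zeta-\zeta'|$. Now apply Lemma \ref{lemma_large}.
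\end{proof}

Fix $\Lambda>0$ and let $g_\lambda:=g+\lambda$ for $|\lambda|<\Lambda$. For $R\ge2$, let $Y_R$ be the set of all $y\in Y$ for which $S(y)$ meets $\{z:|z|\ge R\}\setminus E_1$. We choose $R$ so large that Lemma \ref{lemma_injective} applies to all $y\in Y_R$, that $\sum_{y\in Y_R}|y|^{-26d}\le1/2$, and that
\begin{equation}\label{eq_growth}
|g_\lambda(z)|\ge|z|^{26d}\quad\text{and}\quad|g'(z)|\ge|z|^{26d}\qquad\text{if }|z|\ge R,\ z\notin E_1,\ |\lambda|<\Lambda.
\end{equation}
In particular,
\begin{equation}\label{eq_words}
\sum_{k=0}^\infty\ \sum_{y_0,\dots,y_{k-1}\in Y_R}\ \prod_{j=0}^{k-1}|y_j|^{-26d}\le2.
\end{equation}
For $l\in\{1,2\}$ define
$$G_l(\lambda):=\{z:\,|z|\ge R\text{ and }g_\lambda^k(z)\notin E_l\text{ for all }k\ge0\}.$$
By \eqref{eq_growth}, these sets are forward invariant under $g_\lambda$, and $G_2(\lambda)\subset G_1(\lambda)\subset I(g_\lambda)$.

Suppose that $|z|\ge R$ and $z\notin G_l(\lambda)$, and let $k\ge0$ be minimal with $g_\lambda^k(z)\in E_l$. Up to time $k$, the modulus increases along the orbit. Hence there are $y_0,\dots,y_{k-1}\in Y_R$ and $a\in Z$ such that
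$$g_\lambda^j(z)\in S(y_j)\text{ for }j<k,\qquad g_\lambda^k(z)\in\Delta_l(a),\qquad|a|\ge|z|-1.$$
We call $(y_0,\dots,y_{k-1};a)$ an \textit{itinerary} of $z$ under $g_\lambda$.

\begin{lemma}\label{lemma_cover}
Let $|\lambda|<\Lambda$ and $r\ge R$. The set $\{z:|z|\ge r\}\setminus G_l(\lambda)$ can be covered by countably many sets whose diameters have a finite sum. For $l=1$, this sum can be taken to be $o(r^{-2d})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $s_l(a)$ be the radius of $\Delta_l(a)$. By Lemma \ref{lemma_injective}, the points with itinerary $(y_0,\dots,y_{k-1};a)$ form a set of diameter at most $2s_l(a)\prod_j|y_j|^{-26d}$. By \eqref{eq_words}, the sum over all itineraries with $|a|\ge r-1$ is at most $4\sum_{|a|\ge r-1}s_l(a)$. Both claims now follow from \eqref{eq_zeros}.
\end{proof}

The same estimate works in the parameter plane, since the critical points of $g_\lambda$ do not depend on $\lambda$.

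\begin{lemma}\label{lemma_critical}
Every $\lambda\in\dC$ outside a set of linear measure zero has the following property.
\begin{enumerate}
\item[\textup{(C)}] All but finitely many critical points $c$ of $g$ satisfy $g_\lambda^k(c)\notin E_2$ for all $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda$ was arbitrary, it suffices to consider $|\lambda|<\Lambda$. By $(H_{30d})$, all but finitely many critical points $c$ satisfy
\begin{equation}\label{eq_cv}
|g_\lambda(c)|\ge|c|+1\ge R\quad\text{for }|\lambda|<\Lambda.
\end{equation}
For such $c$, let $\cB_c$ be the set of all $\lambda\in D(0,\Lambda)$ with $g_\lambda(c)\notin G_2(\lambda)$.

Let $\lambda,\lambda'\in\cB_c$, and suppose that $g_\lambda(c)$ and $g_{\lambda'}(c)$ have the same itinerary $(y_0,\dots,y_{k-1};a)$ under $g_\lambda$ and $g_{\lambda'}$, respectively. Put $e_j:=|g_\lambda^{j+1}(c)-g_{\lambda'}^{j+1}(c)|$, so that $e_0=|\lambda-\lambda'|$. Lemma \ref{lemma_injective} gives
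$$e_{j+1}\ge2|y_j|^{26d}e_j-e_0\quad\text{for }j<k.$$
By induction, $e_j\ge e_0$ and $e_{j+1}\ge|y_j|^{26d}e_j$. Since $e_k\le2|a|^{-2d}$, we obtain
$$|\lambda-\lambda'|\le2|a|^{-2d}\prod_{j=0}^{k-1}|y_j|^{-26d}.$$
Moreover, $|a|\ge|c|$ by \eqref{eq_cv}. So by \eqref{eq_words}, $\cB_c$ is covered by sets of total diameter at most
$$4\sum_{|a|\ge|c|}|a|^{-2d}\le4|c|^{-d}\sum_{a\in Z}|a|^{-d}.$$
By \eqref{eq_zeros}, this is summable over $c$. Hence the parameters which belong to infinitely many $\cB_c$ form a set of linear measure zero.
\end{proof}

\section{Proof of Theorem \ref{thm_poly}}\label{sec_poly}

We keep the setting of Section \ref{sec_injectivity} and fix $\lambda\in D(0,\Lambda)$ with property (C). To simplify the notation, we now write $g$ for $g_\lambda$ and $G_l$ for $G_l(\lambda)$. The sets $E_l$ remain unchanged. By (C) and \eqref{eq_cv}, all but finitely many critical points are mapped into $G_2$. The set
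$$G:=\bigcup_{k\ge0}g^{-k}(G_1)$$
is completely invariant and contained in $I(g)$. We call $r\ge R$ \textit{admissible} if $\partial D(0,r)\subset G_2$. By Lemma \ref{lemma_cover}, all $r\ge R$ outside a set of finite length are admissible.

We first deal with unbounded orbits. For this we need a standard fact on maps of bounded degree.

\begin{lemma}\label{lemma_blaschke}
Let $b_j:\dD\to\dD$ be proper holomorphic maps of degree at most $N$ with $|b_j(0)|\le1/2$, and let $A_j\subset\dD$ be Borel sets with $\meas(A_j)\to0$. Then
$$\meas\left(b_j^{-1}(A_j)\cap D(0,1/2)\right)\to0.$$
\end{lemma}

\begin{proof}
The $b_j$ are Blaschke products. After passing to a subsequence, they converge locally uniformly to a finite Blaschke product $b$, which is not constant because $|b(0)|\le1/2$. Remove from $D(0,1/2)$ a neighbourhood of the zeros of $b'$ of arbitrarily small measure. On the remaining set, $|b_j'|\ge\delta$ for some $\delta>0$ and all large $j$. So the part of $b_j^{-1}(A_j)$ in this set has measure at most $N\delta^{-2}\meas(A_j)$.
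\end{proof}

The next lemma is the main step. Its proof combines a density point argument, as in \cite{lyubich,eremenko-lyubich}, with an observation familiar from polynomial dynamics: a pullback from the time of first exit meets each critical point at most once. We write $\dens(A,D):=\meas(A\cap D)/\meas(D)$.

\begin{lemma}\label{lemma_unbounded}
The set $B$ of all points in $\dC\setminus G$ with unbounded orbit has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_q$ be the critical points which are not mapped into $G_2$, and let $N$ be the product of their local degrees. Let $z\in B$ and $z_j:=g^j(z)$. We show that $z$ is not a density point of $B$.

Let $r$ be a large admissible number such that $D(0,r)$ contains $z,c_1,\dots,c_q$, and let $k$ be minimal with $|z_k|\ge r$. Since $z_k\notin G_1$, there is a minimal $m\ge k$ with $z_m\in E_1$, say $z_m\in\Delta_1(a)$. By \eqref{eq_growth}, we have $|z_j|\ge r$ for $k\le j\le m$, and so $|a|\ge r-1$.

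For $0\le j\le m$, let $W_j$ be the component of $g^{-(m-j)}(\Delta_2(a))$ containing $z_j$. Then $W_j\cap G_2=\emptyset$, so $W_j$ meets no circle of admissible radius. In particular, $W_j$ is bounded, and $g:W_j\to W_{j+1}$ is proper for $j<m$. By the maximum principle, $W_j$ is simply connected. Moreover,
$$W_j\subset D(0,r)\ \text{ for }j<k\qquad\text{and}\qquad W_j\cap D(0,r)=\emptyset\ \text{ for }k\le j\le m.$$
For $j<k$, the points of $W_j$ thus leave $D(0,r)$ for the first time after exactly $k-j$ steps. Hence $W_0,\dots,W_{k-1}$ are pairwise disjoint. If $j<m$ and $c\in W_j$ is a critical point, then $g(c)\in W_{j+1}$ and so $g(c)\notin G_2$. Therefore $c$ is one of the $c_i$, and $j<k$. It follows that $g^m:W_0\to\Delta_2(a)$ has degree at most $N$.

Let $\psi:\dD\to W_0$ be conformal with $\psi(0)=z$. Then $b:=|a|^{2d}(g^m\circ\psi-a)$ is a proper self-map of $\dD$ of degree at most $N$, and $|b(0)|\le|a|^{-d}\le1/2$. Now let $r\to\infty$ through admissible values. By Lemma \ref{lemma_cover}, $\meas(\Delta_2(a)\setminus G_1)=o(|a|^{-4d})$, that is,
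$$\dens(\dC\setminus G_1,\Delta_2(a))\to0.$$
Since $g^m(B)\cap G_1=\emptyset$, Lemma \ref{lemma_blaschke} shows that $\meas(\psi^{-1}(B)\cap D(0,1/2))\to0$. By Koebe's theorems, $\psi(D(0,1/2))$ contains $D(z,t)$ with $t:=|\psi'(0)|/8$, and $|\psi'|\le12|\psi'(0)|$ on $D(0,1/2)$. Consequently,
$$\dens(B,D(z,t))\to0.$$
The radii $t=t(r)$ are bounded by some $t_0$, because $W_0$ lies inside every circle of admissible radius which surrounds $z$. If $z$ were a density point of $B$, then $\dens(B,D(z,t))$ would have a positive lower bound for $0<t\le t_0$. So $B$ has no density points, and the claim follows from the Lebesgue density theorem.
\end{proof}

For bounded orbits we use the following known facts.

\begin{lemma}\label{lemma_polynomial}
Let $\cK$ be the filled Julia set of a polynomial-like restriction of an entire function, and let $\cP$ be the closure of the union of the orbits of the critical points in $\cK$. Then $\cK$ is compact, has connected complement, and contains only finitely many non-repelling cycles. Moreover:
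\begin{enumerate}[(i)]
\item The repelling periodic points are dense in $\partial\cK$.
\item Every component of the interior of $\cK$ is eventually mapped into a cycle of attracting or parabolic basins which contains a critical point, or into a Siegel disk whose boundary lies in $\cP$.
\item Every non-repelling periodic point in $\cK$ lies in $\cP$ or is the centre of such a Siegel disk.
\item For almost every $z\in\partial\cK$, all limit points of the orbit of $z$ lie in $\cP$.
\end{enumerate}
\end{lemma}

For polynomials, (ii) rests on Sullivan's theorem \cite{sullivan}, (iv) is due to Lyubich \cite{lyubich} (see also \cite[Theorem 3.9]{mcmullen-book}), and the rest is classical \cite{milnor}. Escaping critical orbits have positive distance from the filled Julia set and play no role here. The straightening theorem \cite{douady-hubbard} transfers these statements to polynomial-like maps, since quasiconformal maps preserve null sets. Note that, by (i), a Fatou component of the entire function which meets $\cK$ is a component of the interior of $\cK$.

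\begin{lemma}\label{lemma_structure}
There is a polynomial-like restriction of $g$ whose filled Julia set $\cK$ contains all non-repelling periodic points, such that almost every point of $\dC\setminus G$, and every Fatou component disjoint from $G$, is mapped into $\cK$ by some iterate.
\end{lemma}

\begin{proof}
For admissible $r>|g(0)|$, let $V_r$ be the component of $g^{-1}(D(0,r))$ containing $0$. Since $|g|>r$ on $\partial D(0,r)$, we have $\overline{V_r}\subset D(0,r)$. The domains $V_r$ are simply connected and increase to $\dC$. As $g$ is not injective, $g:V_r\to D(0,r)$ is a polynomial-like restriction for all large admissible $r$. Let $\cK_r$ and $\cP_r$ be the sets associated with it in Lemma \ref{lemma_polynomial}. Every bounded orbit is contained in $\cK_r$ for all large admissible $r$.

Only finitely many critical points have bounded orbits. Choose $r_0$ such that $\cK:=\cK_{r_0}$ contains all of them, and let $r\ge r_0$ be admissible. Then $\cP_r\subset\cK$. The cycles of attracting and parabolic basins in $\cK_r$ meet $\cK$, and hence are contained in $\cK$. The Siegel disks in $\cK_r$ have their boundaries in $\cK$, and hence lie in $\cK$ because $\dC\setminus\cK$ is connected. By (ii) and (iii), all components of the interior of $\cK_r$ are eventually mapped into $\cK$, and all non-repelling periodic points in $\cK_r$ belong to $\cK$. By (iv), the orbit of almost every point of $\partial\cK_r$ eventually stays in the neighbourhood $V_{r_0}$ of $\cK$, and so enters $\cK$.

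Letting $r\to\infty$ along a sequence and using Lemma \ref{lemma_unbounded}, we obtain the claims about points. A Fatou component disjoint from $G$ has positive measure, so by Lemma \ref{lemma_unbounded} it contains a point with bounded orbit. It is therefore a component of the interior of some $\cK_r$, and is eventually mapped into $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_poly}]
Let $d:=\lfloor\rho\rfloor+2$. Then $n\ge34d$ and $n-2d-3\ge30d$. By Lemma \ref{lemma_H}, the results above apply to $f(z)+\mu z^n$ for all $\mu$ outside a set of linear measure zero. Part (a) follows from Lemma \ref{lemma_cover}.

Let $\lambda$ be as in Lemma \ref{lemma_critical}, and write $g$ for $g_\lambda$. A Fatou component which meets $G$ is contained in $I(g)$. So (b) follows from Lemma \ref{lemma_structure} once Baker domains are excluded. By the same lemma, a Baker domain would contain a point $z\in G$. By \eqref{eq_growth}, $\log|g^k(z)|$ then grows at least exponentially in $k$. But Baker domains of entire functions are simply connected, and in such a domain of period $m$ we have $\log|g^{km}(z)|=O(k)$; see \cite[Lemma 7]{bergweiler93}. This is a contradiction.
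\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

It remains to show that the factor $e^{\kappa z}$ typically forces $G$ into the Julia set. We begin with multiply connected components. The first assertion of the next lemma is due to Baker \cite{baker84}, and the second to Bergweiler, Rippon and Stallard \cite[Theorem 1.2]{brs}.

\begin{lemma}\label{lemma_annuli}
Let $U$ be a multiply connected Fatou component of a transcendental entire function $g$, and let $U_k$ be the Fatou component containing $g^k(U)$. Then $\dist(0,U_k)\to\infty$. Moreover, there are $\alpha\in(0,1)$ and $r_k\to\infty$ such that
$$\{z:\,r_k^{1-\alpha}<|z|<r_k^{1+\alpha}\}\subset U_k\quad\text{for all large }k.$$
\end{lemma}

The following consequence is a special case of a result announced by Rippon and Stallard \cite[Section 8]{rippon-stallard}. We include a proof.

\begin{lemma}\label{lemma_simply}
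If an entire function $g$ has finite order and positive lower order, then all its Fatou components are simply connected.
\end{lemma}

\begin{proof}
The function $\phi(t):=\log M(e^t,g)$ is convex and increasing. By hypothesis, there is $\theta\in(0,1)$ with $\phi(\theta t)=o(\phi(t))$ as $t\to\infty$. For large $t$, its one-sided derivatives thus satisfy
$$\phi'(t)\ge\frac{\phi(t)-\phi(\theta t)}{(1-\theta)t}\ge(1+\theta)\frac{\phi(t)}t.$$
Hence $\phi(\tau)/\phi(t)\ge(\tau/t)^{1+\theta}$ whenever $\tau\ge t$ and $t$ is large.

Suppose that there is a multiply connected component, and use the notation of Lemma \ref{lemma_annuli}. Fix a large $k$, and let $r:=r_k$ and $D:=D(0,r^{1+\alpha/2})$. The functions $u_j:=\log|g^j|$, $j\ge0$, are positive and harmonic in $U_k$. Harnack's inequality, applied to $u_j(e^w)$ in disks of radius $\frac\alpha2\log r$, gives
$$\tau_j:=\min_{\partial D}u_j\ge c\max_{\partial D}u_j,$$
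where $c$ is independent of $j$ and tends to $1$ as $k\to\infty$. We may thus assume that $c(1+\alpha/2)^\theta>1$.

Fix a periodic cycle of $g$. If $k$ is large, it lies in $g^j(D)\cap D(0,e^{\tau_j})$ for all $j$. Since $\partial g^j(D)\subset g^j(\partial D)$, it follows that $D(0,e^{\tau_j})\subset g^j(D)$. The maximum principle now yields $\tau_{j+1}\ge c\,\phi(\tau_j)$. On the other hand, $t_j:=u_j(r)$ satisfies $t_{j+1}\le\phi(t_j)$. Starting from $\tau_0/t_0=1+\alpha/2$, we get by induction
$$\frac{\tau_{j+1}}{t_{j+1}}\ge c\left(\frac{\tau_j}{t_j}\right)^{1+\theta}\ge c\left(1+\frac\alpha2\right)^\theta\frac{\tau_j}{t_j}.$$
So $\tau_j/t_j\to\infty$, which contradicts Harnack's inequality in $U_k$.
\end{proof}

Now let $f$, $\rho$ and $n$ be as in Theorem \ref{thm_main}, and let $d:=\lfloor\rho\rfloor+2$. The functions $f_\kappa(z):=e^{\kappa z}f(z)$ have order less than $d$.

\begin{lemma}\label{lemma_kappa}
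For almost all $\kappa\in\dC$, the function $f_\kappa$ has positive lower order, and all but finitely many $w\in\dZ+i\dZ$ satisfy
\begin{equation}\label{eq_lattice}
|f_\kappa'(w)|\ge|w|^{-2}|f_\kappa(w)|\quad\text{and}\quad|f_\kappa'(w^4)|\ge|w|^{-2}|f_\kappa(w^4)|.
\end{equation}
\end{lemma}

\begin{proof}
Since $f_\kappa'/f_\kappa=\kappa+f'/f$, each of these inequalities can fail only for $\kappa$ in a disk of radius $|w|^{-2}$. As $\sum_{w\ne0}|w|^{-4}<\infty$, the second claim follows from the Borel--Cantelli lemma.

For $r=2^m$, let $\cB_m$ be the set of all $\kappa$ with $\log M(r,f_\kappa)\le\sqrt r$. If $\kappa,\kappa'\in\cB_m$, then
$$\log|f(z)|\le\sqrt r-\max\{\re(\kappa z),\re(\kappa'z)\}\quad\text{for }|z|=r.$$
The mean value of the right hand side over this circle is $\sqrt r-|\kappa-\kappa'|r/\pi$, while that of the left hand side is bounded below for $r\ge1$. So $\cB_m$ has diameter $O(2^{-m/2})$. Almost every $\kappa$ therefore belongs to only finitely many $\cB_m$, and then $f_\kappa$ has lower order at least $1/2$.
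\end{proof}

\begin{lemma}\label{lemma_notflat}
Let $\kappa$ be as in Lemma \ref{lemma_kappa}, let $p(z):=\mu z^n+\lambda$ with $\mu\ne0$, and suppose that $g:=f_\kappa+p$ satisfies $(H_{n-2d-3})$. If $r:=|z|$ is sufficiently large, then
\begin{enumerate}[(i)]
\item there is $\zeta\in D(z,2)$ with $|g'(\zeta)|\ge r^{-5d}|g(\zeta)|$,
\item there is $\zeta\in D(z,r^{4/5})$ with $|\zeta g'(\zeta)|\ge5|g(\zeta)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Then $g=(1+o(1))g(z)$ and $|g'|\le2r^{-5d}|g(z)|$ on $D(z,2)$, and so $|g''(z)|\le r^{-5d}|g(z)|$. By $(H_{n-2d-3})$,
$$|g(z)|\ge r^{n+3d-3}\ge r^{n+3}.$$
It follows that $f_\kappa=g-p$ has no zeros in $D(z,2)$, and that $f_\kappa'/f_\kappa=O(r^{-4})$ there. Since this disk contains a point of $\dZ+i\dZ$, this contradicts \eqref{eq_lattice}.

Suppose that (ii) fails, and let $D:=D(z,r^{4/5})$. Then, uniformly on $D$,
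$$g=(1+o(1))g(z),\qquad p=(1+o(1))p(z),\qquad p'=(1+o(1))\,np(z)/z.$$
Every point of $D$ has distance $O(r^{3/4})$ from the set $\{w^4:w\in\dZ+i\dZ\}$. So $D$ contains two points $y,y'$ of this set with $|y-y'|\ge r^{4/5}$. We claim that at one of them $f_\kappa\ne0$ and $f_\kappa'/f_\kappa=O(r^{-4/5})$. This contradicts \eqref{eq_lattice}, which gives $|f_\kappa'|\ge(2r)^{-1/2}|f_\kappa|$ at both points.

If $|g(z)|\ge2|p(z)|$, then $|f_\kappa|\ge|g(z)|/3$ and $f_\kappa'=O(|g(z)|/r)$ on $D$, and the claim follows. Otherwise, put $A:=n|p(z)|/r$. Since $n\ge24$,
$$\left|f_\kappa'+\frac{np(z)}z\right|\le\frac{12|p(z)|}r\le\frac A2\quad\text{on }D.$$
Hence $|f_\kappa'|\le3A/2$ on $D$, and $|f_\kappa(y)-f_\kappa(y')|\ge Ar^{4/5}/2$. So $|f_\kappa|\ge Ar^{4/5}/4$ at $y$ or at $y'$, and the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Consider the set of all $(\kappa,\mu,\lambda)$ such that $\kappa$ is as in Lemma \ref{lemma_kappa}, $\mu\ne0$, the function $f_\kappa(z)+\mu z^n$ satisfies $(H_{n-2d-3})$, and $\lambda$ has property (C) with respect to this function. This is a Borel set. (For (C), note that the parameters for which some critical point of modulus greater than $j$ has an iterate in $E_2$ form the projection of a $\sigma$-compact set.) By Lemmas \ref{lemma_kappa}, \ref{lemma_H} and \ref{lemma_critical} and Fubini's theorem, it has full measure.

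Fix such a parameter. By Lemmas \ref{lemma_cover} and \ref{lemma_structure}, statements (a) and (b) follow if $G_1\subset J(g)$. The last sentence of the theorem then follows from Lemma \ref{lemma_polynomial}.

By Lemma \ref{lemma_simply}, all Fatou components of $g$ are simply connected. Let $\delta(\zeta):=\dist(\zeta,J(g))$. If $\zeta\in F(g)$, then $g$ maps $D(\zeta,\delta(\zeta))$ into such a component. The Schwarz lemma and Koebe's theorems give
\begin{equation}\label{eq_schwarz}
|g'(\zeta)|\delta(\zeta)\le4\delta(g(\zeta))\quad\text{and}\quad|g(\zeta')-g(\zeta)|\le\frac{4t\,\delta(g(\zeta))}{(1-t)^2}
\end{equation}
whenever $t:=|\zeta'-\zeta|/\delta(\zeta)<1$.

Suppose that $z_0\in G_1\cap F(g)$, and put $z_k:=g^k(z_0)$, $\delta_k:=\delta(z_k)$ and $\omega_k:=\delta_k/|z_k|$. Since $J(g)\ne\emptyset$, the sequence $(\omega_k)$ is bounded. By \eqref{eq_growth} and \eqref{eq_schwarz}, $\delta_k\to\infty$.

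Let $(\zeta_k)$ be any sequence with $|\zeta_k-z_k|=o(\delta_k)$. The second inequality in \eqref{eq_schwarz} gives $|g(\zeta_k)-z_{k+1}|=o(\delta_{k+1})$. Hence $\zeta_k\sim z_k$, $g(\zeta_k)\sim z_{k+1}$, $\delta(\zeta_k)\sim\delta_k$ and $\delta(g(\zeta_k))\sim\delta_{k+1}$. The first inequality, applied at $\zeta_k$, now yields
\begin{equation}\label{eq_omega}
\omega_{k+1}\ge\left(\frac14-o(1)\right)\left|\frac{g'(\zeta_k)}{g(\zeta_k)}\right|\delta_k.
\end{equation}

We first choose $\zeta_k\in D(z_k,2)$ by Lemma \ref{lemma_notflat}(i). Then \eqref{eq_omega} and \eqref{eq_growth} show that
$$\omega_{k+1}\ge|z_k|^{-5d}\ge|z_{k+1}|^{-5/26}$$
for large $k$. Since $5/26<1/5$, this implies that $|z_k|^{4/5}=o(\delta_k)$. So we may also choose $\zeta_k$ by Lemma \ref{lemma_notflat}(ii). Then \eqref{eq_omega} gives $\omega_{k+1}\ge(5/4-o(1))\omega_k$, which is impossible for a bounded positive sequence. Thus $G_1\subset J(g)$.
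\end{proof}

\section{Proof of Theorem \ref{thm_all}}\label{sec_all}

Without a growth condition we cannot count preimages. Instead, we fix the starting point and reveal the perturbation step by step along its orbit. Perturbing independently at the points of an orbit is a familiar idea in the study of prevalence; see, for example, \cite{kaloshin-hunt}.

\begin{proof}[Proof of Theorem \ref{thm_all}]
Write $g=f+\varepsilon(h_0+\eta h_1f)$, with $\eta=0$ in case (a) and $\eta=1$ in case (b). Put
$$s(z):=\varepsilon e^{|z|^2/2}\left(1+\eta|f(z)|^2\right)^{1/2}$$
and
$$X(z):=e^{-|z|^2/2}\big(h_0(z),\ h_1(z),\ h_0'(z)-\bar zh_0(z),\ h_1'(z)-\bar zh_1(z)\big).$$
Differentiating the identity $\dE\big[h_i(z)\overline{h_i(w)}\big]=e^{z\bar w}$, we see that $X(z)$ is a standard Gaussian vector in $\dC^4$, and that the covariance of an entry of $X(z)$ with an entry of $X(w)$ has modulus at most $(1+|z-w|)^2e^{-|z-w|^2/2}$.

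Let $R$ be a large absolute constant. If $|w_0|\ge R$ and $|w_{j+1}|\ge\exp|w_j|$ for $j<k$, then $|w_i-w_j|\ge R|i-j|$. So in each row of the covariance matrix of $(X(w_0),\dots,X(w_k))$, the moduli of the off-diagonal entries add up to at most $1/2$. Hence all eigenvalues of this matrix are at least $1/2$. The same then holds for the conditional covariance matrix of $X(w_k)$ given $X(w_0),\dots,X(w_{k-1})$, which is a Schur complement.

Fix $z_0$ with $|z_0|\ge R$, and let $z_k:=g^k(z_0)$. Let $\cF_k$ be the $\sigma$-algebra generated by $X(z_0),\dots,X(z_{k-1})$, and let $A_k$ be the event that $|z_{j+1}|\ge\exp|z_j|$ for all $j<k$. Since $f$ is not random, $z_k$ and $A_k$ are $\cF_k$-measurable. On $A_k$, the conditional distribution of $(h_0,h_1)$ given $\cF_k$ is Gaussian, with the same covariance as if the points $z_0,\dots,z_{k-1}$ had been fixed in advance. This follows by induction: given $\cF_k$, the point $z_k$ is fixed, so $X(z_k)$ is a fixed linear function of $(h_0,h_1)$, and conditioning a Gaussian distribution on a linear function gives a Gaussian distribution whose covariance does not depend on the observed value.

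Both $g(z_k)$ and $g'(z_k)$ are affine functions of $X(z_k)$, with $\cF_k$-measurable coefficients and a linear part of norm at least $s(z_k)$. On $A_k$, their conditional variances are therefore at least $s(z_k)^2/2$. Hence, for every positive $\cF_k$-measurable $t$,
\begin{equation}\label{eq_smallball}
\dP\big(|g(z_k)|<t\mid\cF_k\big)\le\frac{2t^2}{s(z_k)^2}\quad\text{and}\quad\dP\big(|g'(z_k)|<t\mid\cF_k\big)\le\frac{2t^2}{s(z_k)^2}\qquad\text{on }A_k.
\end{equation}

Let $T$ be the random set of all $z_0$ with $|z_0|\ge R$ and $|z_{k+1}|\ge\exp|z_k|$ for all $k\ge0$. Clearly $T\subset I(g)$. On $A_k$ we have $|z_k|\ge|z_0|+k$. Using \eqref{eq_smallball} with $t=\exp|z_k|$, we get
$$\dP(z_0\notin T)=\sum_{k=0}^\infty\dP(A_k\setminus A_{k+1})\le\frac2{\varepsilon^2}\sum_{k=0}^\infty\exp\left(2(|z_0|+k)-(|z_0|+k)^2\right).$$
The right hand side is integrable with respect to $z_0$. By Fubini's theorem, the expectation of $\meas(\dC\setminus T)$ is bounded in terms of $\varepsilon$. This proves (a).

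For (b), let $\eta=1$. We show that, almost surely, almost every point of $T$ lies in $J(g)$. The integral of $|X(w)|^6(1+|w|)^{-3}$ over $\dC$ has finite expectation. Applying the sub-mean value inequality to $\zeta\mapsto|h_i(z+\zeta)e^{-\bar z\zeta}|^6$ on $\dD$, we deduce that almost surely $h_i(z)=O(|z|^{1/2}e^{|z|^2/2})$ as $z\to\infty$. Thus, almost surely,
\begin{equation}\label{eq_upper}
|g(z)|\le|z|^{2/3}s(z)\quad\text{for all large }|z|.
\end{equation}
On $A_k$ we also have $|z_k|\ge2^k$. So by \eqref{eq_smallball},
$$\dP\left(A_k\cap\left\{|g'(z_k)|<2|z_k|^{-1/3}s(z_k)\right\}\right)\le8\cdot2^{-2k/3}.$$
The Borel--Cantelli lemma, Fubini's theorem and \eqref{eq_upper} show that, almost surely, almost every $z_0\in T$ satisfies
$$\left|z_k\frac{g'(z_k)}{g(z_k)}\right|\ge2\quad\text{for all large }k.$$
By a result of Sixsmith \cite[Theorem 3.1]{sixsmith}, an escaping point of a transcendental entire function with this property lies in the Julia set or in a multiply connected Fatou component.

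It remains to check that $g$ is almost surely transcendental and has no such component. The variable $g(z)/s(z)$ is standard Gaussian up to an additive constant of modulus at most $1/\varepsilon$, so $\dE\big|\log|g(z)/s(z)|\big|$ is bounded in $z$. By Markov's inequality and the Borel--Cantelli lemma, the mean value of $\log|g/s|$ over $\partial D(0,2^j)$ is almost surely $O(j^2)$. The mean value of $\log s$ over $\partial D(0,r)$ is the sum of $r^2/2$ and a convex function of $\log r$. Hence the mean values $m_j$ of $\log|g|$ over $\partial D(0,2^j)$ satisfy
$$m_j-2m_{j+1}+m_{j+2}\ge\frac92\cdot4^j-O(j^2)>0$$
for large $j$. By Jensen's formula, $g$ has a zero in $\{z:2^j<|z|<2^{j+2}\}$ for every large $j$. So $g$ is transcendental. The annuli in Lemma \ref{lemma_annuli} contain no zeros of $g$ for large $k$, since they are mapped into $U_{k+1}$. Therefore $g$ has no multiply connected Fatou component.
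\end{proof}

\section{Verification of the properties of Example \ref{ex}}\label{sec_example}

The zeros of $f$ have exponent of convergence zero, so $f$ has order zero. Let $p$ be a polynomial and $g:=f+p$. Put $t_k:=k!$ and
$$A_k:=\{z:\,2t_k<\log|z|<t_{k+1}/2\}.$$
Uniformly for $z\in A_k$, we have
$$\log|f(z)|=(k+2)\log|z|-\sum_{j=1}^kt_j+o(1)=(k+2)\log|z|-(1+o(1))t_k$$
as $k\to\infty$. In particular, $|f(z)|\ge|z|^{k+1}$ on $A_k$, so the same formula holds for $\log|g(z)|$. Since $2(k+2)t_k=2t_{k+1}+2t_k$ and $(k+2)t_{k+1}=t_{k+2}$, it follows that $g(A_k)\subset A_{k+1}$ for all large $k$. Hence these annuli lie in $F(g)$, which thus has infinite measure. For large $k$, the annulus $A_k$ surrounds a point of $J(g)$. The Fatou component containing it is then multiply connected, and it is wandering by Lemma \ref{lemma_annuli}.

\begin{remark}
Similarly, the term $h_1f$ in Theorem \ref{thm_all}(b) cannot be omitted. Let $x_1:=1$, $x_{k+1}:=\exp(2x_k^2)$ and $D_k:=D(x_k,x_k/4)$. By Arakelyan's approximation theorem, there is an entire function $f$ with $|f-x_{k+1}|\le1$ on $D_k$ for all $k$. Almost surely, $|h_0(z)|\le\exp(|z|^2)$ for large $|z|$. Then $f+\varepsilon h_0$ maps $D_k$ into $D_{k+1}$ for all large $k$, and its Fatou set has infinite measure.
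\end{remark}

\end{document}
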